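# A short proof of the deformed Harish-Chandra theorem for the cyclic quiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oblomkov proved that the twisted radial parts of invariant differential operators on the cyclic quiver form exactly the spherical rational Cherednik algebra of $S_n\ltimes(\mathbb Z/\ell)^n$. We give a short, self-contained proof for all $n$, $\ell$ and all parameters. A first-order computation and the Cayley–Hamilton theorem show that the two algebras share one operator $L$. Counting pole orders then shows that each is the algebra of all invariant operators killed by a power of $\operatorname{ad}L$.

## 1. Statement and background

Fix integers $n,\ell\ge1$, a primitive $\ell$-th root of unity $\epsilon$, and parameters $k\in\mathbb C$ and $c=(c_1,\dots,c_{\ell-1})\in\mathbb C^{\ell-1}$. Write $\mathscr D(X)$ for the algebraic differential operators on $X$.

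### The Cherednik algebra

The group $W=S_n\ltimes(\mathbb Z/\ell)^n$ acts on $\mathfrak t=\mathbb C^n$. It is generated by the transpositions $s_{ij}$ and the elements $\alpha_i$, where $\alpha_i$ multiplies the function $x_i$ by $\epsilon$ and fixes the other coordinates. Put
$$\delta=\prod_{i<j}(x_i^\ell-x_j^\ell),\qquad \mathfrak t^{\rm reg}=\{x_1\cdots x_n\,\delta\neq0\},\qquad \mathcal O=\mathbb C[\mathfrak t^{\rm reg}].$$
The Dunkl operators are
$$T_i=\partial_i+k\sum_{j\ne i}\sum_{m=0}^{\ell-1}\frac1{x_i-\epsilon^mx_j}(s_{ij}\alpha_i^m\alpha_j^{-m}-1)+\sum_{m=1}^{\ell-1}\frac{c_m}{(\epsilon^m-1)x_i}(\alpha_i^m-1).$$
We use only their basic properties [DO]: they commute, $W$ conjugates them as it does the $\partial_i$, and $[T_i,x_j]\in\mathbb CW$.

The rational Cherednik algebra, in its Dunkl embedding, is the subalgebra $H\subset\mathscr D(\mathfrak t^{\rm reg})\rtimes W$ generated by $W$, the $x_i$ and the $T_i$. For $h=\sum_wP_ww$, put $\bar h=\sum_wP_w$. This is the only differential operator that agrees with $h$ on $\mathcal O^W$, because invariant functions supply local coordinates on $\mathfrak t^{\rm reg}$.

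On the centralizer $H^W$ of $W$, the map $h\mapsto\bar h$ is a homomorphism to $\mathscr D(\mathfrak t^{\rm reg})^W$. If $\mathbf e\in\mathbb CW$ is the symmetrizer, then $\mathbf eH\mathbf e=H^W\mathbf e$ and $h\mathbf e=\bar h\mathbf e$. So the image of the spherical subalgebra is
$$\operatorname{Im}\Theta^{\rm sph}=\{\bar h: h\in H^W\}.$$

### The radial part map

Vertex subscripts $p,q$ are read modulo $\ell$. The group $G=GL_n^\ell$, with Lie algebra $\mathfrak g$, acts on $R=\{(A_0,\dots,A_{\ell-1})\}=\operatorname{Mat}_n^\ell$ by $(g\cdot A)_p=g_pA_pg_{p+1}^{-1}$. Put
$$C_p=\frac1\ell\Big(1+\sum_{m=1}^{\ell-1}c_m\epsilon^{mp}\Big)\quad(1\le p<\ell),\qquad C_0=-(C_1+\dots+C_{\ell-1}),$$
$$r_p=C_0+\dots+C_p,\qquad |r|=r_0+\dots+r_{\ell-1}.$$
Then $C_p=r_p-r_{p-1}$ for all $p$. Summing a geometric series gives
$$p+\ell r_{\ell-1-p}=\sum_{m=1}^{\ell-1}c_m\frac{\epsilon^{-mp}-1}{\epsilon^m-1}\qquad(0\le p<\ell).\tag{1}$$
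Define a character of $\mathfrak g$ by $\chi(\xi)=\sum_pC_p\operatorname{tr}\xi_p-k\operatorname{tr}\xi_0$.

The radial part is defined using $\mathfrak g$-equivariant functions on $R$ with values in
$$\mathcal W_k=(v_1\cdots v_n)^k\,\mathbb C[v_1^{\pm1},\dots,v_n^{\pm1}]_{\deg 0},$$
where $\xi$ acts on $\mathcal W_k$ by $\sum_{i,j}(\xi_0)_{ij}v_i\partial_{v_j}+\chi(\xi)$.

As in [GG, Go], we regard these as scalar functions $F(A,v)$ on $Z=R\times\mathbb C^n$. Here $v$ is a row vector and $g\cdot(A,v)=(g\cdot A,vg_0^{-1})$. An element $\xi\in\mathfrak g$ gives the vector field
$$\xi_Z=\big((\xi_qA_q-A_q\xi_{q+1})_q,\ -v\xi_0\big),$$
and equivariance says that $\xi_ZF=\chi(\xi)F$. We call a holomorphic germ with this property *semi-invariant*. The slice is
$$\iota:\mathfrak t^{\rm reg}\to Z,\qquad \iota(x)=\big(\operatorname{diag}x,\dots,\operatorname{diag}x;\ (1,\dots,1)\big).$$
For $D\in\mathscr D(R)^G$, the radial part $\mathfrak R(D)$ is determined by
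$$(DF)\circ\iota=\mathfrak R(D)(F\circ\iota)\qquad\text{for semi-invariant }F.$$
We reprove its existence in §2. Its twisted version is
$$\mathfrak R^{\rm tw}(D)=\psi^{-1}\circ\mathfrak R(D)\circ\psi,\qquad \psi=\delta^{-k-1}(x_1\cdots x_n)^{|r|}.$$

These are the definitions of [Ob], with three misprinted signs corrected. Section 5 explains the corrections.

### The theorem

Let $L=\overline{\sum_iT_i^{2\ell}}$, and let
$$\mathcal N=\{P\in\mathscr D(\mathfrak t^{\rm reg})^W:\ (\operatorname{ad}L)^NP=0\text{ for some }N\}.$$

**Theorem.** *For all $n,\ell,k,c$,*
$$\operatorname{Im}\mathfrak R^{\rm tw}=\mathcal N=\operatorname{Im}\Theta^{\rm sph}.$$

The equality of the two outer terms is the main theorem of [Ob].

### Earlier proofs

Etingof and Ginzburg [EG] proved the case $\ell=1$ and conjectured the general case. The case $n=1$ is due to Holland [Ho]. Oblomkov [Ob] reduces to these two cases on two localizations, using a set of generators of the spherical algebra, and then intersects the localizations. Gordon [Go] used the theorem to determine the kernel, which we do not consider here.

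I know of three later approaches.

- Etingof, Gan, Ginzburg and Oblomkov [EGGO] treat wreath products of all finite subgroups of $SL_2$ except the cyclic groups of odd order. They compare matrix-valued radial parts with Dunkl operators, in a computation that takes about half of their paper. They also use results on the geometry of moment maps.
- Losev [Lo] obtains the isomorphism with the quantum Hamiltonian reduction by quantizing symplectic resolutions.
- Bellamy, Levasseur, Nevins and Stafford [BLNS] construct radial part maps for polar representations by reducing to rank one with Luna slices. For the present group $W$ with $\ell\ge3$ and $n\ge2$, their surjectivity theorem assumes that the spherical algebra is simple.

### What is new

The contribution is the proof. It assumes neither the case $\ell=1$ nor the case $n=1$. It uses no reduction to rank one, PBW theorem for $H$, simplicity theorem, moment map geometry, or description of generators of $\mathscr D(R)^G$. Only first derivatives along the slice are ever computed. The proof rests on two observations.

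1. The Cayley–Hamilton theorem turns that first-order computation into the radial parts of constant-coefficient operators of higher order (§3).
2. Knowing one such radial part gives both inclusions of the theorem at once (§4).

Several ingredients have precedents. Local ad-nilpotence of the Calogero–Moser operator is a standard tool for Coxeter groups, and Berest and Chalykh use it to characterize algebras of differential operators [BC, §4]; see also [BEG]. Lemma 4 is a higher-order form of that idea. Dunkl operators appear as radial parts on vector-valued functions in [EGGO, Od]. The matrix $M$ in §3 is a quantum Lax matrix of the kind obtained from Dunkl operators in [Ch], and products like our $\Lambda$ occur in [BEF].

## 2. The radial part and its symbol

Write $\partial^p_{ji}=\partial/\partial(A_p)_{ji}$, and let $B_p$ be the matrix of operators $(B_p)_{ij}=\ell\,\partial^p_{ji}$. By the chain rule, $B_p$ transforms under $G$ as $g_{p+1}B_pg_p^{-1}$. Principal symbols of operators on $\mathfrak t^{\rm reg}$ lie in $\mathcal O[y_1,\dots,y_n]$, where $y_i$ is the symbol of $\partial_i$.

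Fix $x\in\mathfrak t^{\rm reg}$ and $0\le p<\ell$. We evaluate the vector fields of three elements of $\mathfrak g$ at the point $\iota(x)$. The $E_{ij}$ are matrix units.

**(a)** For $i\ne j$, put $t_{p-b}=x_i^{\ell-1-b}x_j^b$ for $0\le b<\ell$, and let $\xi_q=t_qE_{ji}-t_0E_{ii}$. The $A_q$-component of $\xi_Z$ is $(t_qx_i-t_{q+1}x_j)E_{ji}$, which vanishes unless $q=p$. Also $(1,\dots,1)\xi_0=0$. Hence
$$\xi_Z=(x_i^\ell-x_j^\ell)\,\partial^p_{ji},\qquad \chi(\xi)=kt_0=k\,x_i^{\ell-1-p}x_j^p.\tag{2}$$

**(b)** Put $u_q=q$ for $0\le q\le p$ and $u_q=q-\ell$ for $p<q\le\ell$, and let $\eta_q=u_qE_{ii}$. Then $u_0=u_\ell=0$. The difference $u_q-u_{q+1}$ is $\ell-1$ for $q=p$ and $-1$ otherwise. Since $\iota_*\partial_i=\sum_q\partial^q_{ii}$,
$$\eta_Z=x_i(\ell\,\partial^p_{ii}-\iota_*\partial_i),\qquad \chi(\eta)=\sum_qr_q(u_q-u_{q+1})=\ell r_p-|r|.\tag{3}$$

**(c)** For $\zeta=(E_{ii},\dots,E_{ii})$,
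$$\zeta_Z=-\partial_{v_i},\qquad\chi(\zeta)=-k.\tag{4}$$

**Lemma 1.**

1. *Every holomorphic germ on $\mathfrak t^{\rm reg}$ is $F\circ\iota$ for a unique semi-invariant germ $F$.*
2. *$\mathfrak R^{\rm tw}$ is a well-defined homomorphism $\mathscr D(R)^G\to\mathscr D(\mathfrak t^{\rm reg})^W$. For fixed $D$ and $c$, the operator $\mathfrak R^{\rm tw}(D)$ is polynomial in $k$.*
3. *If $D$ has order $d$, then $\mathfrak R^{\rm tw}(D)$ has order at most $d$. Its symbol in degree $d$ is obtained from that of $D$ by setting $A_p=\operatorname{diag}x$ and $B_p=\operatorname{diag}y$ for all $p$.*

*Proof.* Let $\pi:G\times\mathfrak t^{\rm reg}\to Z$ be the map $\pi(g,x)=g\cdot\iota(x)$. By (2)–(4), its differential is onto at each $(1,x)$, and hence everywhere by equivariance. Both spaces have dimension $\ell n^2+n$, so $\pi$ is étale. In the local coordinates $(g,x)$ near $g=1$, the semi-invariant germs are exactly
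$$\det(g_0)^{-k}\prod_p\det(g_p)^{C_p}\cdot f(x).$$
This proves part 1.

An invariant operator $D$ lifts along $\pi$ to an algebraic operator invariant under left translations. Thus $\pi^*D\in U(\mathfrak g)\otimes\mathscr D(\mathfrak t^{\rm reg})$. Applying it to the germs above gives
$$\mathfrak R(D)=(\chi\otimes1)(\pi^*D).$$
So $\mathfrak R$ is a homomorphism, is polynomial in $k$, and does not raise order.

For each $w\in W$ there is $g_w\in G$ with $g_w\cdot\iota(x)=\iota(wx)$ for all $x$. Indeed, take $(w,\dots,w)$ if $w$ is a permutation matrix and $(w^{-p})_p$ if $w$ is diagonal. The automorphism $(g,x)\mapsto(gg_w^{-1},wx)$ preserves $\pi$, so $\pi^*D$ is fixed by $\operatorname{Ad}(g_w)\otimes w$. Since $\chi$ is $\operatorname{Ad}$-invariant, $\mathfrak R(D)$ is fixed by $w$.

The degree $d$ symbol of $\mathfrak R(D)$ at $(x,y)$ is the symbol of $\pi^*D$ at the covector $(0,y)$ over $(1,x)$. The corresponding covector on $Z$ kills all orbit directions and takes the value $y_i$ on $\iota_*\partial_i$. By (2) it vanishes on $\partial^p_{ji}$ for $i\neq j$. By (3) it takes the value $y_i$ on $\ell\partial^p_{ii}$. This proves parts 2 and 3 for $\mathfrak R$.

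Twisting replaces $\partial_i$ by $\partial_i+\partial_i\log\psi$. The form $d\log\psi$ is regular on $\mathfrak t^{\rm reg}$, $W$-invariant and affine in $k$. So the same statements hold for $\mathfrak R^{\rm tw}$. ∎

## 3. The common operator

Let $Y=B_{\ell-1}\cdots B_1B_0$. Its entries have constant coefficients, so they commute. Write $\nabla F$ for the column vector $(\partial F/\partial v_i)_i$. We work near a point of the slice and fix a branch of $\psi$ there.

**Lemma 2.** *Let $f\in\mathcal O^W$, and let $F$ be the semi-invariant germ with $F\circ\iota=\psi f$. Then, for all $i$ and all $b\ge0$,*
$$(Y^b\nabla F)_i\circ\iota=k\,\psi\,T_i^{\ell b}f.$$

*Proof.* Put $\kappa_{ij}=\ell x_i^\ell/(x_i^\ell-x_j^\ell)$. Define operators on $n$-tuples of functions by
$$(Mh)_i=x_i\partial_ih_i+k\sum_{j\ne i}\kappa_{ij}(h_j-h_i),\qquad \Lambda=\operatorname{diag}(x_i^{-\ell})\prod_{p=0}^{\ell-1}(M+\ell r_p).$$
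The factors $M+\ell r_p$ commute with each other. We show that both sides of the lemma equal the $i$-th entry of $k\psi\Lambda^b(f,\dots,f)$.

*The left side.* Say that a column vector $\Phi$ of germs on $Z$ has *type $p$* if
$$\xi_Z\Phi=(\chi(\xi)+\xi_p)\Phi\qquad\text{for all }\xi\in\mathfrak g.\tag{5}$$
By the chain rule, $\nabla F$ has type $0$, and $B_p$ sends type $p$ to type $p+1$.

Let $\Phi$ have type $p$, where $0\le p<\ell$, and put $\phi=\Phi\circ\iota$. Take the $j$-th entry of (5) for the element $\xi$ in (2), and the $i$-th entry for the element $\eta$ in (3). On the slice, these read
$$(x_i^\ell-x_j^\ell)\,\partial^p_{ji}\Phi_j=x_i^{\ell-1}\phi_i+kx_i^{\ell-1-p}x_j^p\phi_j,$$
$$x_i(\ell\,\partial^p_{ii}\Phi_i-\partial_i\phi_i)=(p+\ell r_p-|r|)\phi_i.$$
Since $(B_p\Phi)_i=\ell\sum_j\partial^p_{ji}\Phi_j$, it follows that
$$x_i\,(B_p\Phi)_i\circ\iota=(x_i\partial_i+p+\ell r_p-|r|)\phi_i+\sum_{j\ne i}\kappa_{ij}\big(\phi_i+k(x_j/x_i)^p\phi_j\big).$$
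For $0\le p\le\ell$, write $[\Phi]_p=(\psi^{-1}x_i^p\,\Phi_i\circ\iota)_i$. Because
$$x_i\partial_i\log\psi=|r|-(k+1)\sum_{j\ne i}\kappa_{ij},$$
the preceding formula becomes
$$[B_p\Phi]_{p+1}=(M+\ell r_p)[\Phi]_p.$$
Composing these for $p=0,\dots,\ell-1$ gives $[Y\Phi]_0=\Lambda[\Phi]_0$ whenever $\Phi$ has type $0$. By (4), $[\nabla F]_0=k(f,\dots,f)$. Hence $[Y^b\nabla F]_0=k\Lambda^b(f,\dots,f)$.

*The right side.* Let $f_i=T_i^{\ell b+p}f$, where $0\le p<\ell$. Since $f$ is invariant, we have $\alpha_if_i=\epsilon^{-p}f_i$, and for $j\ne i$ we have $\alpha_jf_i=f_i$ and $s_{ij}f_i=f_j$. Use (1) and the partial fraction identity
$$\sum_{m=0}^{\ell-1}\frac{\epsilon^{-mp}\,x_i}{x_i-\epsilon^mx_j}=\kappa_{ij}\,(x_j/x_i)^p\qquad(0\le p<\ell).$$
The definition of $T_i$ then gives
$$x_iT_if_i=(x_i\partial_i+p+\ell r_{\ell-1-p})f_i+k\sum_{j\ne i}\kappa_{ij}\big((x_j/x_i)^pf_j-f_i\big).$$
Equivalently,
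$$(x_i^{p+1}T_if_i)_i=(M+\ell r_{\ell-1-p})\,(x_i^pf_i)_i.$$
Composing these for $p=0,\dots,\ell-1$ gives $(T_i^{\ell(b+1)}f)_i=\Lambda(T_i^{\ell b}f)_i$. Hence $(T_i^{\ell b}f)_i=\Lambda^b(f,\dots,f)$. ∎

**Proposition 3.** *Define $D_b\in\mathscr D(R)^G$ and $\tau_b\in H^W$ by*
$$\det(z-Y)=\sum_{b=0}^nD_bz^b,\qquad\prod_{i=1}^n(z-T_i^\ell)=\sum_{b=0}^n\tau_bz^b.$$
*Then $\mathfrak R^{\rm tw}(D_b)=\bar\tau_b$ for all $b$. In particular, $\mathfrak R^{\rm tw}(\operatorname{tr}Y^2)=L$.*

*Proof.* Put $Q_b=\mathfrak R^{\rm tw}(D_b)-\bar\tau_b\in\mathscr D(\mathfrak t^{\rm reg})^W$, so that $Q_n=0$. Each $Q_b$ is polynomial in $k$, so we may assume $k\ne0$.

Take $f$ and $F$ as in Lemma 2. The Cayley–Hamilton theorem gives $\sum_bY^bD_b=0$. Since $D_b$ commutes with $\nabla$, we get $\sum_bY^b\nabla(D_bF)=0$. The germ $D_bF$ is semi-invariant and restricts to $\psi\,\mathfrak R^{\rm tw}(D_b)f$. Applying Lemma 2 to each $D_bF$ yields
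$$\sum_bT_i^{\ell b}\,\mathfrak R^{\rm tw}(D_b)f=0.$$
We also have $\sum_bT_i^{\ell b}\tau_b=0$, because the $T_i$ commute. Subtract, and let $f$ range over $\mathcal O^W$. This gives the identities of differential operators
$$\sum_{b=0}^{n-1}\overline{T_i^{\ell b}}\;Q_b=0\qquad(i=1,\dots,n).$$

Suppose some $Q_b$ is nonzero. Let $d=\max_b(\ell b+\operatorname{ord}Q_b)$, and let $q_b$ be the symbol of $Q_b$ in degree $d-\ell b$. The $q_b$ are not all zero. Taking symbols in degree $d$ gives $\sum_{b<n}q_by_i^{\ell b}=0$ for every $i$. Thus a nonzero polynomial of degree less than $n$ over $\mathbb C(x,y)$ has the $n$ distinct roots $y_1^\ell,\dots,y_n^\ell$, which is impossible. So all $Q_b$ vanish.

The last assertion follows because Newton's identity expresses $\operatorname{tr}Y^2$ and $\sum_iT_i^{2\ell}$ by the same polynomial in the $D_b$ and the $\tau_b$ respectively. ∎

## 4. Proof of the theorem

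**Lemma 4.** *The principal symbol of every nonzero $P\in\mathcal N$ lies in $\mathbb C[x,y]^W$.*

*Proof.* The symbol $\sigma\in\mathcal O[y]$ of $P$ is $W$-invariant, so we need only show that it has no poles. The symbol of $L$ is $\sum_iy_i^{2\ell}$. Therefore $\operatorname{ad}L$ raises order by at most $2\ell-1$, and acts on symbols by the derivation
$$\vartheta=2\ell\sum_iy_i^{2\ell-1}\frac{\partial}{\partial x_i}.$$
Hence $\vartheta^N\sigma=0$ for some $N$.

Any pole of $\sigma$ lies along a hyperplane $\lambda=\sum_i\lambda_ix_i=0$. Suppose $\sigma=q\lambda^{-e}$, where $e\ge1$ and the numerator and denominator of $q$ are prime to $\lambda$. Then
$$\vartheta\sigma=\big(\lambda\,\vartheta q-e\,q\,\vartheta\lambda\big)\lambda^{-e-1}.$$
Here $\vartheta\lambda=2\ell\sum_i\lambda_iy_i^{2\ell-1}$ is a nonzero polynomial in $y$ alone, so it is prime to $\lambda$. Thus $\vartheta\sigma$ has a pole of order exactly $e+1$. By iteration, $\vartheta^N\sigma$ has a pole of order $e+N$, a contradiction. ∎

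The next fact is classical and goes back to Weyl. We include its proof.

**Lemma 5.** *The algebra $\mathbb C[x,y]^W$ is generated by the sums $S_{a,b}=\sum_ix_i^ay_i^b$ with $a\equiv b\pmod\ell$.*

*Proof.* The algebra is spanned by the sums
$$\langle\mu_1,\dots,\mu_d\rangle=\sum_{i_1,\dots,i_d\ \text{distinct}}\mu_1(x_{i_1},y_{i_1})\cdots\mu_d(x_{i_d},y_{i_d}),$$
where each $\mu$ is a monomial $x^ay^b$ with $a\equiv b\pmod \ell$. The difference $\langle\mu_1\rangle\cdots\langle\mu_d\rangle-\langle\mu_1,\dots,\mu_d\rangle$ is a sum of such expressions with fewer than $d$ entries. Induct on $d$. ∎

**Proof of the theorem.** Let $\mathcal A$ be either of the algebras $\operatorname{Im}\mathfrak R^{\rm tw}$ and $\operatorname{Im}\Theta^{\rm sph}$. We show that $\mathcal A=\mathcal N$.

*Step 1: $\mathcal A\subset\mathcal N$.* The operator $\operatorname{tr}Y^2$ has constant coefficients. Taking a commutator with it lowers the degree of polynomial coefficients, so $\operatorname{ad}(\operatorname{tr}Y^2)$ is locally nilpotent on $\mathscr D(R)$. By Proposition 3, $\operatorname{Im}\mathfrak R^{\rm tw}\subset\mathcal N$.

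The element $\tau=\sum_iT_i^{2\ell}$ is central in the algebra generated by $W$ and the $T_i$. That algebra contains $[\tau,x_j]$, since $[T_i,x_j]\in\mathbb CW$. So $(\operatorname{ad}\tau)^2$ kills every generator of $H$, and by the Leibniz rule $\operatorname{ad}\tau$ is locally nilpotent on $H$. Hence $\operatorname{Im}\Theta^{\rm sph}\subset\mathcal N$.

*Step 2: each $S_{a,b}$ with $a\equiv b\pmod\ell$ is the principal symbol of an element of $\mathcal A$.* On the Cherednik side, take the image of $\sum_ix_i^aT_i^b\in H^W$. On the quiver side, take the image of
$$\operatorname{tr}\big(A_0A_1\cdots A_{a-1}\,B_{b-1}\cdots B_1B_0\big).$$
This operator is $G$-invariant because $a\equiv b$. By Lemma 1, its twisted radial part has symbol $S_{a,b}$.

*Step 3: $\mathcal N\subset\mathcal A$.* Let $P\in\mathcal N$ be nonzero, of order $d$. By Lemmas 4 and 5, its symbol is a linear combination of products of the $S_{a,b}$, each product of degree $d$ in $y$. By Step 2, some $P'\in\mathcal A$ has the same order and symbol as $P$. Then $P-P'$ has smaller order, and it lies in $\mathcal N$ by Step 1. Induction on the order gives $P\in\mathcal A$. ∎

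## 5. Conventions

Nothing in this section is needed for the proof.

**Signs.** The arXiv text of [Ob] prints $-c_m$ in place of $c_m$ in the definition of $C_p$. It also prints the twist as $\delta^{k+1}(x_1\cdots x_n)^{\sum_ppC_p}$. Since $|r|=-\sum_ppC_p$, that is $\psi^{-1}$. Two small cases show that the printed signs cannot be taken literally.

- Let $\ell=1$, $n=2$, $k=0$. Then $\mathfrak R(\operatorname{tr}Y^2)=\delta^{-1}(\partial_1^2+\partial_2^2)\delta$. With the printed twist, this operator would send $1$ to $4\delta^{-2}$. But Dunkl operators preserve polynomials.
- Let $n=1$, $\ell=2$. The radial part of $Y$, twisted by $x^e$, sends $x^a$ to $((a+e)^2-C_1^2)x^{a-2}$. The operator $\overline{T_1^2}$ sends $x^a$ to $a(a-1+c_1)x^{a-2}$. They agree for our values $C_1=-e=(1-c_1)/2$. For the printed values $C_1=e=(1+c_1)/2$ they differ by $2x^{-1}\partial_x$. This operator has a pole in its symbol, so it is not in $\operatorname{Im}\Theta^{\rm sph}$.

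The corrections lose no generality, since $c\mapsto(C_p)$ is a bijection onto the set of all tuples with sum zero.

**The dual module.** One can also let $\mathfrak{sl}_n$ act on $\mathcal W_k$ by treating the $v_i$ as coordinates on the standard representation instead of on its dual. The transposition $A_p\mapsto A_{\ell-1-p}^{\mathsf T}$ fixes the slice, exchanges the two conventions, and reverses the sequence $(r_0,\dots,r_{\ell-1})$. On the quiver side we used only the relation $C_p=r_p-r_{p-1}$, and both $\psi$ and $\Lambda$ are symmetric in the $r_p$. So the theorem holds unchanged in that convention.
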